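# Limits of quantum optimal control under $1/f^\alpha$ noise from the geometry of error curves: voltage-controlled exchange with arbitrary single-spin rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charge noise limits exchange gates in semiconductor spin qubits. The best shape of a single exchange pulse under $1/f^\alpha$ noise is known to be a beta distribution. Here, we treat the minimization of the leading-order infidelity of $\mathrm{SWAP}^k$ over all combinations of exchange pulses and single-spin control. For any ensemble of two-level fluctuators with spectrum $P(\omega)$, the optimum at fixed $k$ equals, up to constant factors, the minimum of $\omega P(\omega)$ over the band set by the gate time and the peak exchange. For $\alpha\le1$, the beta pulse is exactly optimal among all protocols below an explicit gate angle. For $1/f$ noise at larger angles, composite pulses reduce the error from quadratic to linear in $k$. They cannot pass an explicit floor, which pulses timed by a conformal map approach within a factor of $\pi/2$ as the low-frequency cutoff vanishes.

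---

*Introduction.—* Two-qubit gates between electron spins in quantum dots rely on the exchange interaction, which depends exponentially on gate voltages [1]. Voltage fluctuations therefore act as multiplicative noise on the coupling that generates the gate. Their spectrum is typically close to $1/f^\alpha$ and is attributed to two-level fluctuators (TLFs) [2]. It is important to know how much of the resulting error can be removed by control.

Khromets and Baugh [3] solved this problem for exchange acting alone. They found that the optimal pulse is long and weak, and follows a symmetric beta distribution. Trout *et al.* [4] obtained provably optimal single-axis controls for general stationary noise by convex optimization. A spin-qubit processor also provides single-spin rotations, and with these the problem is no longer convex. Composite sequences can then cancel static amplitude errors [5–9]. Their response to colored noise has been analyzed with filter functions [10,11] and optimized numerically [12,13]. In the geometric picture, static errors cancel when an error curve closes [11,14], which forces the gate to be of geometric origin [15]. Recent general bounds guarantee a minimum fidelity [16], limit the speed of robust gates [17,18], or bound the error due to colored noise in a protocol-dependent way [19]. To our knowledge, no lower bound on the $1/f^\alpha$ error of an exchange gate has been proved for all protocols.

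In this Letter, we derive such bounds, together with protocols that match them up to constant factors. The method is to contract the error curve continuously and to track the gate that it generates. The change of the gate is controlled by the area swept, as in the holonomy estimate of Chanillo and Van Schaftingen [20]. We show that this area is in turn controlled by the infidelity. For $1/f$ noise, the infidelity of a closed curve is the Douglas integral of Plateau's problem [21]. We use the noise model, fidelity measure and order of perturbation theory of Ref. [3]. Our main results are Eqs. (13), (18) and (19).

*Exchange gate fidelity.—* With $\hbar=1$, the Hamiltonian is

$$H(t)=J(t)\,e^{\varkappa\tilde v(t)}\,h+H_{\rm loc}(t),\qquad h=\tfrac14\,\vec\sigma_1\cdot\vec\sigma_2 .$$

Here $J\ge0$, and $\tilde v$ is stationary zero-mean voltage noise with auto-correlation $R(t)=\int\frac{d\omega}{2\pi}P(\omega)e^{i\omega t}$. The term $H_{\rm loc}$ contains arbitrary noiseless single-spin fields, including Zeeman gradients and instantaneous rotations.

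We work in the magic basis, where the local unitaries form the real group $SO(4)$ [22]. In this basis $h=\frac14-ss^{\mathsf T}$, with $s$ the singlet. In the frame rotating with $H_{\rm loc}$, the noiseless Hamiltonian is

$$H_0(t)=J(t)\,h_{a(t)},\qquad h_a=\tfrac14-aa^{\mathsf T},$$

where $a(t)$ is a freely chosen real unit vector. A *protocol* is a pair $(J,a)$ on $[0,T]$. It implements $\mathrm{SWAP}^k$, with $0<k\le1$, if its propagator satisfies

$$U(T)=e^{i\chi}\,O\,e^{-i\pi kh},\qquad O\in SO(4). \tag{1}$$

The error curve is $G(t)=\int_0^tU^\dagger H_0U\,dt'$, taken constant outside $[0,T]$. It determines the gate through $\dot U=-iU\dot G$. The overlap $U^\dagger U[\tilde v]$ is the time-ordered exponential of $-i(e^{\varkappa\tilde v}-1)\dot G$, and $\dot G$ is traceless. To second order in the noise, the infidelity $\mathscr F=1-\frac14|\mathrm{tr}\,U^\dagger U[\tilde v]|$ thus has the average

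$$\langle\mathscr F\rangle=\frac{\varkappa^2}{8}Q,\qquad Q=\iint R(t_1-t_2)\,\mathrm{tr}\big[\dot G(t_1)\dot G(t_2)\big]dt_1dt_2=\int\frac{d\omega}{2\pi}P(\omega)\|j(\omega)\|^2, \tag{2}$$

where $j(\omega)=\int\dot Ge^{i\omega t}dt$. We write $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_1$ for the Frobenius, operator and trace norms. For $a(t)\equiv s$, Eq. (2) is the functional minimized in Ref. [3].

*Minimization problem.—* Let $\mathscr F_{\min}$ be the infimum of $\langle\mathscr F\rangle$ over protocols obeying Eq. (1). The local factor $O$ drops out of Makhlin's matrix $M=U^{\mathsf T}U$ [22]. Since $H_0$ is real and symmetric, and $\det U=1$,

$$\dot M=-2iM\dot G=-2i\dot G^{\mathsf T}M,\qquad M(T)=\pm e^{-2i\pi kh}. \tag{3}$$

As shown in Appendix A, this keeps the gate away from the identity in two senses:

$$\|M(T)-1\|_1\ge3\sqrt2\,k,\qquad \|K\|_{\rm op}\ge\tfrac{3\pi}{4}k, \tag{4}$$

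where $K$ is any traceless Hermitian matrix with $U(T)=e^{-iK}$.

Next, consider a family of curves $G_w(t)$ with fixed endpoints. Let $W$ solve $\dot W=-iW\dot G_w$ with $W(0)=1$, and let $U_w$ be its final value. Variation of constants and an integration by parts give

$$i(\partial_wU_w)U_w^\dagger=\int W(\partial_w\dot G_w)W^\dagger dt=i\int W\big[\dot G_w,\partial_wG_w\big]W^\dagger dt . \tag{5}$$

The intermediate curves need not correspond to physical protocols.

*Stationary noise.—* An ensemble of TLFs with switching rates $\gamma$ and energy distribution $dE(\gamma)$ has the spectrum $P(\omega)=\int dE(\gamma)\,4\gamma/(4\gamma^2+\omega^2)$. For every such ensemble and $\omega>0$,

$$P(\omega)\ \text{is nonincreasing},\qquad \omega^2P(\omega)\ \text{is nondecreasing}. \tag{6}$$

The choice $dE\propto\gamma^{-\alpha}d\gamma$ gives $1/f^\alpha$ noise between cutoffs $f_{\min}$ and $f_{\max}$. For $f_{\min}T\ll1$ and $f_{\max}\to\infty$, its auto-correlation reduces to [3]

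$$R(t)=4P_0\times\begin{cases}\sin\frac{\pi\alpha}{2}\Big[\Gamma(1-\alpha)(2\pi|t|)^{\alpha-1}-\dfrac{f_{\min}^{1-\alpha}}{1-\alpha}\Big],&\alpha\ne1,\\[6pt]-C-\ln(2\pi f_{\min}|t|),&\alpha=1,\end{cases} \tag{7}$$

where $P_0$ sets the noise level and $C$ is Euler's constant. For this kernel, the best protocol with $a\equiv s$ is the *beta pulse* $J=\pi kS_{\rm opt}(t/T)/T$, with $S_{\rm opt}(\tau)\propto[\tau(1-\tau)]^{-\alpha/2}$ normalized to unit area [3].

*Five-pulse sequence.—* We first construct a closed error curve. An exchange pulse of area $\pi$ is a real reflection up to a phase: $e^{-i\pi h_a}=e^{-i\pi/4}(1-2aa^{\mathsf T})$. Write the triplet components of a vector as a triple. Let $n_1,\dots,n_4$ be $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$, and define the unit vectors

$$b_i=\tfrac12\Big(\sqrt{1-3k/4}\;s+\sqrt{1+k/4}\;n_i\Big).$$

They satisfy $\sum_ib_ib_i^{\mathsf T}=1+\frac k4-k\,ss^{\mathsf T}$, or equivalently $kh+\sum_ih_{b_i}=0$.

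Apply $U_0=e^{-i\pi kh}$, followed by four pulses of area $\pi$ with $a_i=O_{i-1}b_i$. Here $O_0=1$ and $O_i=(1-2a_ia_i^{\mathsf T})O_{i-1}$. Since $O_4\in SO(4)$, Eq. (1) holds. The error curve is a polygon with edges $\pi kh$ and $\pi U_0^\dagger h_{b_i}U_0$, which sum to zero.

Run this sequence at constant amplitude $J=5\Omega$, so that its duration is at most $\pi/\Omega$. By Eq. (6), $P(\omega)\le P(\Omega)(1+\Omega^2/\omega^2)$. Because $G$ vanishes at both ends, Wirtinger's inequality gives $\Omega^2\int\|G\|^2dt\le\int\|\dot G\|^2dt$. Also, $\int\|\dot G\|^2dt\le\frac34(5\Omega)^2\pi/\Omega$. Therefore

$$Q\le2P(\Omega)\int\|\dot G\|^2dt\le\tfrac{75\pi}{2}\,\Omega P(\Omega). \tag{8}$$

*Optimal error for any ensemble.—* Now impose $J\le J_{\max}$, with $J_{\max}T\ge5\pi$, and define

$$\omega_-=\frac\pi T,\qquad\omega_+=\frac{J_{\max}}5,\qquad\mathcal P=\min_{\omega_-\le\omega\le\omega_+}\omega P(\omega).$$

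Every $\Omega$ in this band is allowed in Eq. (8), so $\mathscr F_{\min}\le15\varkappa^2\mathcal P$. We now show that no protocol does better by more than a constant factor.

Equation (6) implies $P\ge\mathcal P\,m$, where $m(\omega)=\min(1/\omega_-,\,1/|\omega|,\,\omega_+/\omega^2)$. Hence

$$Q\ge\mathcal PX,\qquad X=\int\frac{d\omega}{2\pi}\,m(\omega)\|j(\omega)\|^2 .$$

Smooth the error curve at a rate $\lambda$ by setting

$$\eta_\lambda(t)=\int_0^te^{-\lambda(t-t')}\dot G(t')\,dt',\qquad G_\lambda=G-\eta_\lambda,\qquad\dot G_\lambda=\lambda\eta_\lambda .$$

Let $U_\lambda$ be the gate generated by $G_\lambda$ on $[0,\infty)$. By Plancherel's theorem,

$$N(\lambda)=\int\|\eta_\lambda\|^2dt=\int\frac{d\omega}{2\pi}\frac{\|j\|^2}{\lambda^2+\omega^2}.$$

Comparing this weight with each of the three entries of $m$ gives

$$\lambda N(\lambda)\le X\quad(\omega_-\le\lambda\le\omega_+),\qquad\int_{\omega_-}^{\omega_+}N\,d\lambda\le\frac\pi2X. \tag{9}$$

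We connect the identity to the true gate in three steps.

First, take $\lambda=\omega_-$. After time $T$, $\eta_\lambda$ decays as $e^{-\lambda t}$. The Cauchy–Schwarz inequality then gives $\lambda\int\|\eta_\lambda\|dt\le[(\lambda^2T+2\lambda)N]^{1/2}$. For $4\times4$ matrices $\|\cdot\|_1\le2\|\cdot\|$, so

$$\|U_{\omega_-}-1\|_1\le2\sqrt{(\pi+2)X}. \tag{10}$$

Second, increase $\lambda$ across the band. Plancherel's theorem gives $\int\|\partial_\lambda\eta_\lambda\|^2dt\le N/\lambda^2$. Equation (5), together with $\|[A,B]\|_1\le2\|A\|\|B\|$, then yields $\|\partial_\lambda U_\lambda\|_1\le2N(\lambda)$. Thus

$$\|U_{\omega_+}-U_{\omega_-}\|_1\le\pi X. \tag{11}$$

Third, restore the motion faster than $\omega_+$. This motion can accumulate large local rotations, but these do not affect $M$. Using Eq. (3), we prove in Appendix A that

$$\|M(T)-U_\lambda^{\mathsf T}U_\lambda\|_1\le(4\lambda+6J_{\max})N(\lambda), \tag{12}$$

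which is at most $34X$ at $\lambda=\omega_+$.

Combining Eqs. (4) and (10)–(12) gives

$$3\sqrt2\,k\le(34+2\pi)X+4\sqrt{(\pi+2)X}.$$

For $X<k^2/20$, the right side is below $4.05\,k$, which is impossible. We conclude that, for every spectrum obeying Eq. (6),

$$\boxed{\ \frac{k^2}{160}\,\varkappa^2\mathcal P\ \le\ \mathscr F_{\min}\ \le\ 15\,\varkappa^2\mathcal P\ } \tag{13}$$

The constants are universal and have not been optimized. Both noise cutoffs are included exactly. If the band $[\omega_-,\omega_+]$ lies within a $1/f^\alpha$ spectrum, then at fixed $k$ and up to constant factors,

$$\mathscr F_{\min}\asymp\varkappa^2P_0\times\begin{cases}T^{\alpha-1},&\alpha<1,\\1,&\alpha=1,\\J_{\max}^{1-\alpha},&\alpha>1.\end{cases} \tag{14}$$

*Optimal shapes.—* Much tighter constants are available for the kernel (7) with $0<\alpha\le1$. We now drop the amplitude cap. Introduce the time variable $u=\int_0^{t/T}S_{\rm opt}\,d\tau\in[0,1]$. We admit every protocol with square-integrable $dG/du$, which includes all bounded pulses and the beta pulse. Expand

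$$\frac{dG}{du}=g+\sum_{n\ge1}c_np_n,\qquad g=G(T),$$

where the $p_n$ are Gegenbauer polynomials in $2t/T-1$, orthonormal with respect to $du$. They diagonalize the kernel (Appendix B), and

$$Q\ge A\big(L\|g\|^2+\pi Y\big),\qquad Y=\sum_{n\ge1}\frac{\|c_n\|^2}{\epsilon_n}, \tag{15}$$

with equality for $\alpha=1$. The constants are

$$A=4P_0(\pi T)^{\alpha-1}\Gamma(2-\alpha)\sqrt{2-\alpha},\qquad\epsilon_n=Z\sqrt{n(n+1-\alpha)},\qquad Z=\int_{-1}^1\frac{dy}{(1-y^2)^{\alpha/2}}.$$

The number $L$ is positive for $f_{\min}T\ll1$. It is defined so that the beta pulse has infidelity $\mathscr F_0Lk^2$, where $\mathscr F_0=3\pi^2\varkappa^2A/32$. Explicitly,

$$L=-C-\ln\frac{\pi f_{\min}T}{2}\quad(\alpha=1),\qquad L\le\frac{\pi}{(1-\alpha)Z\sqrt{2-\alpha}}\quad(\alpha<1).$$

We contract the curve onto its chord by

$$G_w=gu+\Xi,\qquad\Xi(u,w)=\sum_{n\ge1}c_ne^{-\epsilon_nw}\int_0^up_n\,du',\qquad0\le w<\infty .$$

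The endpoints are fixed, and $U_w$ runs from $U(T)$ to $e^{-ig}$. Let $\|\cdot\|_{L^2}$ denote the $L^2(du)$ norm. Appendix B shows that

$$\|\partial_w\Xi\|_{L^2}^2\le\|\partial_u\Xi\|_{L^2}^2=\sum_{n\ge1}\|c_n\|^2e^{-2\epsilon_nw}. \tag{16}$$

Define $x\ge0$ by $\|g\|=\frac{\sqrt3}{2}\pi x$, so that $x=k$ for a single pulse. If $x\ge k$, Eq. (15) already gives $\langle\mathscr F\rangle\ge\mathscr F_0Lk^2$, so assume $x<k$. Since $g$ is traceless, $\|g\|_{\rm op}\le\frac{\sqrt3}{2}\|g\|=3\pi x/4$. The spread of its eigenvalues is at most $\sqrt2\|g\|=2\pi\beta x$, where $\beta=\sqrt6/4$.

The family $U_w$ is analytic for $w>0$, so its eigenvalues $e^{-i\phi(w)}$ and eigenvectors $\psi(w)$ can be chosen analytic [23]. Let $\Pi(u)$ be the projector onto $W^\dagger(u)\psi$. It obeys $\partial_u\Pi=i[\partial_uG_w,\Pi]$. Because $\psi$ is an eigenvector of $U_w$, it is also *periodic*: $\Pi(1)=\Pi(0)$. The first form of Eq. (5), integrated by parts, gives

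$$\frac{d\phi}{dw}=-\int_0^1\mathrm{tr}\big(\partial_u\Pi\;\partial_w\Xi\big)\,du .$$

To bound $\partial_u\Pi$, write its equation as $\partial_u\Pi-i[g,\Pi]=i[\partial_u\Xi,\Pi]$. Expand $\Pi$ in Fourier modes $e^{2\pi i\ell u}$, in the eigenbasis of $g$. The left side multiplies the $(p,q)$ entry by $i(2\pi\ell-g_p+g_q)$, whose modulus is at least $(1-\beta x)|2\pi\ell|$. The right side has norm at most $\|\partial_u\Xi\|$ at each $u$. Therefore

$$\|\partial_u\Pi\|_{L^2}\le\frac{\|\partial_u\Xi\|_{L^2}}{1-\beta x}.$$

By Eq. (16), each eigenphase changes by at most $Y/[2(1-\beta x)]$ during the whole contraction.

Choose the four branches to end at the eigenvalues of $g$. Their sum is continuous and is a multiple of $2\pi$, so it vanishes for all $w$. At $w=0$ they thus define a traceless $K$ with $U(T)=e^{-iK}$. Equation (4) now gives

$$\frac{3\pi k}{4}\le\frac{3\pi x}{4}+\frac{Y}{2(1-\beta x)}.$$

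Inserting this into Eq. (15), we obtain

$$\langle\mathscr F\rangle/\mathscr F_0\ge Lx^2+2(k-x)(1-\beta x). \tag{17}$$

The right side is a convex parabola with vertex at $x=(1+\beta k)/(L+2\beta)$. Minimizing it over $0\le x\le k$ yields

$$\boxed{\ \begin{aligned}\mathscr F_{\min}/\mathscr F_0&=Lk^2,&&k\le\frac1{L+\beta},\\ \mathscr F_{\min}/\mathscr F_0&\ge2k-\frac{(1+\beta k)^2}{L+2\beta},&&k>\frac1{L+\beta}.\end{aligned}\ } \tag{18}$$

The first line states that the beta pulse is a global optimum at small angles: no single-spin control can improve it.

*The $1/f$ floor.—* For $\alpha=1$, we have $\mathscr F_0=3\pi^2\varkappa^2P_0/8$. Setting $x=0$ in Eq. (17) shows that every protocol that cancels static error to first order has

$$\langle\mathscr F\rangle\ge\tfrac{3\pi^2}{4}\varkappa^2P_0\,k,$$

regardless of its duration, amplitude or number of pulses.

This floor is nearly attained. For a closed curve, $Y$ is the Dirichlet integral of the harmonic extension of $G(t)$ to the upper half-plane. Conformal timing reduces it to twice the enclosed area, as in Ref. [21]. In Appendix C, we use this to build $\mathrm{SWAP}^{k-x}$ from three triangular loops, with infidelity at most $\mathscr F_0\,\pi(k-x)$ in the limit of fast local control. A beta pulse supplies the remaining $\mathrm{SWAP}^x$ at the cost $\mathscr F_0Lx^2$, and the two errors add. For $kL>\pi/2$, the choice $x=\pi/2L$ gives

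$$\boxed{\ 2k-\frac{(1+\beta k)^2}{L+2\beta}\ \le\ \frac{\mathscr F_{\min}}{\mathscr F_0}\ \le\ \pi k-\frac{\pi^2}{4L}\ } \tag{19}$$

The upper bound lies below the beta-pulse value $Lk^2$ by $(kL-\pi/2)^2/L$. As $f_{\min}T\to0$, the beta-pulse error diverges logarithmically, while the two bounds tend to $2k$ and $\pi k$.

*Comparison of control strategies.—* The table evaluates Eq. (19) for $1/f$ noise at $T=10$ ns, in units of $\mathscr F_0$. The cutoff of 10 kHz is the one used in Ref. [3].

| Gate | $f_{\min}$ | Beta pulse | Upper bound | Lower bound |
|---|---|---|---|---|
| $\sqrt{\mathrm{SWAP}}$ | 10 kHz | 2.05 | 1.27 | 0.82 |
| SWAP | 10 kHz | 8.18 | 2.84 | 1.72 |
| SWAP | 1 Hz | 17.4 | 3.00 | 1.86 |

At 10 kHz, single-spin control can improve SWAP by a factor of about 2.9, and never by more than 4.8.

For weakly correlated noise, there is little to gain. At $\alpha=1/2$, Eq. (18) shows that the beta pulse is exactly optimal for $k\le0.36$. For $\sqrt{\mathrm{SWAP}}$, no protocol lowers its error by more than 8%.

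For $\alpha>1$, the plain five-pulse sequence is already effective. At $k=1$, its edges $E_i$ satisfy $\mathrm{tr}\,E_iE_j=\frac{3\pi^2}{16}(5\delta_{ij}-1)$. With five equal square pulses, Eq. (2) gives

$$\langle\mathscr F\rangle=\frac{3\pi^2\varkappa^2}{32}\cdot\frac{25}{4}\Big[\bar R(T/5)-\bar R(T)\Big],\qquad\bar R(t)=\frac1{t^2}\int_0^t\!\!\int_0^tR(t_1-t_2)\,dt_1dt_2 .$$

For the kernel (7), this is proportional to $T^{\alpha-1}$ and independent of $f_{\min}$. At $\alpha=1.4$, $T=10$ ns and $f_{\min}=10$ kHz, it is about one seventh of the beta-pulse error.

*Conclusions.—* We have determined, up to constant factors, the least error that charge noise imposes on an exchange gate when all single-spin control is allowed. The best operating frequency minimizes $\omega P(\omega)$. The long, weak pulses of Ref. [3] have the optimal scaling for $\alpha<1$, and are exactly optimal at small angles for $\alpha\le1$. For $\alpha>1$, fast composite pulses are superior even when the noise is stationary. At $\alpha=1$, an error proportional to $\varkappa^2P_0$ remains for any control, and must be reduced at the device level.

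All results are of second order in the noise. The lower bounds remain valid when the local control is limited, whereas the upper bounds assume ideal, instantaneous rotations. Equations (18) and (19) use the kernel (7), which neglects $f_{\max}$, while Eq. (13) has no such restriction. We have not determined the exact $1/f$ coefficient between $2$ and $\pi$. The exact angle at which the beta pulse ceases to be optimal for $1/f$ noise also remains open, and lies between $k=1/(L+\beta)$ and $k=\pi/2L$.

## Appendix A. Distance to local gates and removal of fast motion

*Proof of Eq. (4).—* By Eq. (3), $M(T)$ has the triple eigenvalue $\pm e^{-i\pi k/2}$. For $k\le1$, its distance from $1$ is at least $2\sin(\pi k/4)\ge\sqrt2\,k$. This proves the first inequality.

For the second, follow the eigenphases of $(e^{-irK})^{\mathsf T}e^{-irK}$ from $r=0$ to $r=1$. They start at zero and move with speed at most $2\|K\|_{\rm op}$. Their sum remains zero. At $r=1$, three of them are congruent modulo $2\pi$ to $\pi k/2$, or three are congruent to $\pi k/2-\pi$.

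In the first case, either all three equal $\pi k/2$ and the fourth is $-3\pi k/2$, or one has modulus at least $2\pi-\pi k/2$. In the second case, either all three equal $\pi k/2-\pi$ and the fourth is $3\pi-3\pi k/2$, or one has modulus at least $\pi+\pi k/2$. For $k\le1$, some phase therefore always has modulus at least $3\pi k/2$.

*Proof of Eq. (12).—* Write $\eta=\eta_\lambda$ and define

$$\widetilde M=M+i(\eta^{\mathsf T}M+M\eta)-2\eta^{\mathsf T}M\eta .$$

Then $\widetilde M(0)=1$ and $\widetilde M(\infty)=M(T)$. We have $\dot\eta=\dot G-\lambda\eta$, and Eq. (3) implies

$$\dot M=-i(\dot G^{\mathsf T}M+M\dot G),\qquad i\eta^{\mathsf T}\dot M=2\eta^{\mathsf T}M\dot G,\qquad i\dot M\eta=2\dot G^{\mathsf T}M\eta .$$

When $\widetilde M$ is differentiated, all terms linear in $\dot G$ and of order at most one in $\eta$ cancel. What remains is

$$\partial_t\widetilde M=-i\lambda(\eta^{\mathsf T}M+M\eta)+4\lambda\,\eta^{\mathsf T}M\eta-2\eta^{\mathsf T}\dot M\eta .$$

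Equivalently, $\partial_t\widetilde M=-i\lambda(\eta^{\mathsf T}\widetilde M+\widetilde M\eta)+\mathcal R$, where

$$\mathcal R=\lambda\big[2\eta^{\mathsf T}M\eta-(\eta^{\mathsf T})^2M-M\eta^2\big]-2\eta^{\mathsf T}\dot M\eta-2i\lambda\big[(\eta^{\mathsf T})^2M\eta+\eta^{\mathsf T}M\eta^2\big].$$

Since $\|h\|_{\rm op}=3/4$, we have $\|\dot M\|_{\rm op}\le3J_{\max}/2$ and $\lambda\|\eta\|_{\rm op}\le3J_{\max}/4$. Hölder's inequality then gives

$$\|\mathcal R\|_1\le(4\lambda+3J_{\max}+3J_{\max})\|\eta\|^2 .$$

Let $W$ solve $\dot W=-i\lambda W\eta$ with $W(0)=1$, so that $W(\infty)=U_\lambda$. Let $\overline W$ be its complex conjugate. Then $\partial_t(\overline W\widetilde MW^\dagger)=\overline W\mathcal RW^\dagger$. Integration over $t\ge0$ and unitary invariance of the trace norm prove Eq. (12).

## Appendix B. Gegenbauer expansion for $1/f^\alpha$ noises with $\alpha\le1$

Put $y=2t/T-1$, so that $du=\rho\,dy$ with $\rho=(1-y^2)^{-\alpha/2}/Z$. The polynomials $p_n$, orthonormal for this weight, satisfy

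$$\big[(1-y^2)\rho\,p_n'\big]'=-n(n+1-\alpha)\rho\,p_n .$$

For $0<\alpha<1$, the spectral relation of Pólya and Szegő [24] reads

$$\int_{-1}^1\frac{|y-y'|^{\alpha-1}\,p_n(y')}{(1-y'^2)^{\alpha/2}}\,dy'=\frac{\pi\,\Gamma(n+1-\alpha)}{n!\,\Gamma(1-\alpha)\sin\frac{\pi\alpha}{2}}\,p_n(y),\qquad|y|<1.$$

Applying it to the kernel (7) gives $Q=AL\|g\|^2+\sum_{n\ge1}\mu_n\|c_n\|^2$, with

$$\mu_n=\frac{4\pi P_0(\pi T)^{\alpha-1}\,\Gamma(n+1-\alpha)}{Z\,n!},\qquad AL=\mu_0-\frac{4P_0\sin\frac{\pi\alpha}{2}\,f_{\min}^{1-\alpha}}{1-\alpha}.$$

The bound on $L$ in the main text is $\mu_0/A$. For $\alpha=1$, we use the Chebyshev expansion $-\ln|y-y'|=\ln2+\sum_{n\ge1}\frac2nT_n(y)T_n(y')$, as in Ref. [3]. It gives the same formula for $\mu_n$ with $n\ge1$, and the stated value of $L$.

We have $\mu_1\epsilon_1=\pi A$ and

$$\frac{\mu_{n+1}\epsilon_{n+1}}{\mu_n\epsilon_n}=\left[\frac{(n+1-\alpha)(n+2-\alpha)}{n(n+1)}\right]^{1/2}\ge1,$$

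with equality at $\alpha=1$. This proves Eq. (15).

The differential equation gives

$$q_n\equiv\int_0^up_n\,du'=-\frac{(1-y^2)\rho\,p_n'}{n(n+1-\alpha)},$$

which vanishes at both endpoints. An integration by parts yields

$$\int_{-1}^1\frac{q_nq_{n'}\,dy}{(1-y^2)\rho}=\frac{\delta_{nn'}}{n(n+1-\alpha)} .$$

For $\alpha\le1$, we have $(1-y^2)\rho^2\le Z^{-2}$. Hence, for any matrix coefficients $d_n$,

$$\Big\|\sum_nd_nq_n\Big\|_{L^2}^2\le\sum_n\frac{\|d_n\|^2}{\epsilon_n^2}.$$

Taking $d_n=\epsilon_nc_ne^{-\epsilon_nw}$ proves Eq. (16).

## Appendix C. Conformally timed composite pulses for $1/f$ noise

*Triangular loops.—* Let $e_1,e_2,e_3,s$ be a real orthonormal basis. For one value of $j$, define

$$B(\varphi)=\tfrac12\big[(e_je_j^{\mathsf T}-ss^{\mathsf T})\cos\varphi+(e_js^{\mathsf T}+se_j^{\mathsf T})\sin\varphi\big].$$

Suppose for now that these generators are available. Apply $B(0)$, $B(\varphi)$ and $B(3\varphi)$ with areas $\vartheta$, $\pi$ and $\pi$, where $\cos\varphi=-\vartheta/2\pi$. This phase pattern is that of Ivanov and Vitanov [9].

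On the span of $e_j$ and $s$, the matrix $2B(\varphi)$ is a reflection and $e^{-i\pi B(\varphi)}=-2iB(\varphi)$. The last two pulses therefore combine into an element of $SO(4)$, which we undo by a local rotation. The net gate is $e^{-i\vartheta B(0)}$.

Up to a common conjugation, the error curve has edges $\vartheta B(0)$, $\pi B(\varphi)$ and $\pi B(-\varphi)$. They form a closed triangle with sides $\vartheta/\sqrt2$, $\pi/\sqrt2$ and $\pi/\sqrt2$, whose area is at most $\pi\vartheta/4$. With $\vartheta=\pi(k-x)/2$, the three loops $j=1,2,3$ together implement $e^{-i\pi(k-x)h}$.

*Timing.—* At $\alpha=1$, we have $\epsilon_n=\pi n$ and $q_n\propto\sin\pi nu$. Thus $\Xi$ is harmonic on the half-strip $0<u<1$, $w>0$, and its Dirichlet integral is $Y$. The map $t=\frac T2[1-\cos\pi(u+iw)]$ sends this half-strip conformally onto the upper half-plane. For a closed curve, it follows that $Q=\pi AY$, where $Y$ is the least Dirichlet integral among extensions of $G(t)$ to the half-plane. In particular, $Q$ is unchanged when the curve is compressed in time.

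Let $F$ be the Schwarz–Christoffel map [25] of the half-plane onto the triangle. Choose it to send $\infty$, $0$ and $1$ to the vertices in the order visited. Its Dirichlet integral is twice the area. Along the real axis, it prescribes the pulse amplitude

$$|F'(t)|\propto|t|^{\delta-1}|t-1|^{-2\delta},\qquad\pi\delta=\arccos(\vartheta/2\pi).$$

The middle pulse is thus again a beta distribution, now an asymmetric one.

To obtain bounded pulses of finite duration, compose $F$ with the radial map $r\mapsto\max(0,2r-2\varepsilon)$ within distance $2\varepsilon$ of each vertex. This map is 2-Lipschitz and carries each edge monotonically onto itself. It changes the Dirichlet integral by $O(\varepsilon^2)$. The new boundary curve has bounded speed and vanishes at large $|t|$. Each loop therefore has $Y\le\pi\vartheta/2+O(\varepsilon^2)$. The three loops contribute at most $\mathscr F_0\,\pi(k-x)+O(\varepsilon^2)$ to the infidelity.

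*Assembly.—* Place a bounded approximation to the beta pulse for $\mathrm{SWAP}^x$ on $[0,T']$, with $T'<T$. Its error can be made arbitrarily close to $\mathscr F_0Lx^2$, because the logarithmic form $Q$ is continuous for $\dot G\in L^{3/2}$.

Compress the three loops around three distinct times in $(T',T)$. Their lengths stay fixed, $\int\dot G\,dt=0$ for each loop, and $R$ is smooth away from zero. All cross terms in Eq. (2) therefore tend to zero.

It remains to realize the generators $B$ with nonnegative exchange, which we do by standard Hamiltonian simulation [26]. Let $a_i$ and $\nu_i$ be the real eigenvectors and the eigenvalues of the traceless matrix $B$. Then

$$B=\sum_i(\nu_{\max}-\nu_i)\,h_{a_i},$$

which is a nonnegative combination of commuting exchange terms. Divide each pulse into short slices. Within each slice, cycle through the $a_i$ with areas in these proportions.

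The gate is then exact, and the error curve agrees with the intended one at the end of every slice. As the slices shrink, $\dot G$ stays uniformly bounded and converges weakly in $L^2$. The logarithmic kernel is Hilbert–Schmidt, so $Q$ converges as well. Hence $\mathscr F_{\min}\le\mathscr F_0[Lx^2+\pi(k-x)]$ for every $0\le x\le k$, which proves the upper bound in Eq. (19).
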